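\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{xspace}
\usepackage{tikz}
\usepackage[bookmarks=false]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\LP}{\ensuremath{\mathsf{LP}}\xspace}
\newcommand{\TAP}{\ensuremath{\mathsf{TAP}}\xspace}
\newcommand{\WTAP}{\ensuremath{\mathsf{WTAP}}\xspace}
\DeclareMathOperator{\cov}{cov}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{A $\frac32$-Approximation Algorithm for Tree Augmentation\\ via Odd Cuts Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the tree augmentation problem (\TAP), a tree has to be made $2$-edge-connected by adding as few \emph{links} as possible from a given set $L$. Adding all $\{0,\frac12\}$-Chv\'atal-Gomory cuts to the standard relaxation of this problem gives the odd-cut \LP, which is solvable in polynomial time.

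This \LP is due to (Fiorini, Gro\ss, K\"onemann and Sanit\`a, SODA '18). They obtained a $(\frac32+\eps)$-approximation by combining it with bundle constraints, which encode the integer optima of $n^{O(1/\eps^2)}$ subproblems. They suggested that the odd cuts might give the factor $\frac32$ without this help. So far, the best bound on the integrality gap of the odd-cut \LP for \TAP has been $\frac74$.

In this paper, we confirm their suggestion for \TAP. We give a deterministic polynomial time algorithm that rounds any solution $x$ of the odd-cut \LP to an augmentation with at most $\frac32x(L)-\frac12$ links. The proof is short, and its only outside ingredient is the Tutte--Berge formula. We also show that the integrality gap is at least $\frac54$. The corresponding question for general link costs remains open.
\end{abstract}

\section{Introduction}

Tree augmentation is the simplest connectivity augmentation problem that is hard to approximate~\cite{KKL04}, and many techniques of network design were first tried on it. Both the unweighted problem \TAP and its weighted version \WTAP now have approximation algorithms with factors below $\frac32$. Their natural linear relaxations are much less well understood.

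Let $G=(V,E)$ be the tree and $L$ the set of links. A link $\ell$ \emph{covers} the edges of the path $P_\ell\subseteq E$ between its ends, and a solution has to cover all of $E$. Fiorini, Gro\ss, K\"onemann and Sanit\`a~\cite{FGKS18} introduced the \emph{odd-cut \LP}. For \TAP, it reads
\begin{alignat}{2}
 \min\quad & \sum_{\ell\in L}x_\ell \notag\\
 \text{s.\,t.}\quad & \sum_{\ell\in L}\left\lceil\frac{|P_\ell\cap K|}{2}\right\rceil x_\ell\ \ge\ \frac{|K|+1}{2} &\qquad& \text{for all } K\subseteq E \text{ with } |K| \text{ odd},\label{eq:oddcut}\\
 & x_\ell\ \ge\ 0 && \text{for all } \ell\in L.\notag
\end{alignat}
The constraints with $|K|=1$ form the standard \emph{cut \LP}, and the others are its $\{0,\frac12\}$-Chv\'atal-Gomory cuts. The odd-cut \LP can be solved in polynomial time~\cite[Section~3.1]{FGKS18}.

The $(\frac32+\eps)$-approximation of~\cite{FGKS18} needs a second family of constraints, namely the bundle constraints of Adjiashvili~\cite{Adj17}. These impose the integer optimum on every union of $O(1/\eps^2)$ paths of the tree. Fiorini et al.\ suggested that the odd-cut \LP might yield a factor of $\frac32$ or better by itself, even for \WTAP. Parekh, Ravi and Zlatin~\cite{PRZ21} proved an integrality gap of at most $\frac32$ for trees with two levels, and named the extension to all trees as their main open question.

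\paragraph*{Our results.}
We prove the bound $\frac32$ for all trees in the case of unit costs.

\begin{restatable}{theorem}{Main}\label{thm:main}
There is a deterministic polynomial time algorithm that, given a \TAP instance with at least one edge and a feasible solution $x$ of its odd-cut \LP, computes an augmentation with at most $\frac32x(L)-\frac12$ links.
\end{restatable}

Hence the integrality gap of the odd-cut \LP for \TAP is at most $\frac32$. The previous bound was $\frac74$~\cite{Nut17}. For \TAP, Theorem~\ref{thm:main} removes from the main result of~\cite{FGKS18} the bundle constraints, the loss of $\eps$, and the dependence of the running time on $\eps$. To our knowledge, all relaxations previously known to have a gap of at most $\frac32+\eps$ rely on lift-and-project or on enumerating integer solutions of subproblems.

The algorithm stores the best cover found so far for every rooted subtree. If one of these covers exceeds the bound of Theorem~\ref{thm:main}, it improves some stored cover in three steps.

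\begin{itemize}
\item It contracts every edge that the stored covers show to be free of charge. In the remaining tree, a part that no link passes through must be expensive to cover, since otherwise the stored covers can be recombined into a better one (Section~\ref{sec:table}).
\item It computes a maximum matching on the leaves that avoids three types of special pairs. The odd-cut constraints on three edges bound the \LP value of these pairs, and those on sets of leaves then show that the matching is large (Section~\ref{sec:matching}).
\item It completes the matching greedily. By the first step, the completion can exceed its budget only at a special pair, and the matching contains none (Section~\ref{sec:rounding}).
\end{itemize}

We complement this with a lower bound.

\begin{restatable}{theorem}{Lower}\label{thm:lower}
The integrality gap of the odd-cut \LP for \TAP is at least $\frac54$.
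\end{restatable}

These results have clear limits. The proof of Theorem~\ref{thm:main} depends on unit costs, so the question of~\cite{FGKS18,PRZ21} is not settled for \WTAP. We do not determine the exact gap of either \LP. Theorem~\ref{thm:main} also does not improve the best approximation factor measured against the integer optimum.

\paragraph*{Related work.}
Frederickson and J\'aJ\'a~\cite{FJ81} gave a $2$-approximation for \WTAP. After the results for bounded costs in~\cite{Adj17,FGKS18}, Traub and Zenklusen~\cite{TZ22} reached $\frac32+\eps$ for arbitrary costs. Cohen-Addad, Drygala, Klein and Svensson~\cite{CDKS26} obtained $1.49$ from a lifted \LP.

For \TAP, a sequence of combinatorial algorithms by Nagamochi~\cite{Nag03}, Even et al.~\cite{EFKN09}, and Kortsarz and Nutov~\cite{KN16} led to the factor $\frac32$ against the integer optimum. Cheriyan and Gao~\cite{CG18} proved $\frac32+\eps$ against the Lasserre hierarchy. The factor was later lowered to $1.458$~\cite{GKZ18} and $1.393$~\cite{CTZ21}, and a preprint of Kortsarz~\cite{Kor26} announces $\frac43$.

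We take several ideas from~\cite{Nag03,EFKN09,KN16,CG18}: matching the leaves while avoiding twins and similar pairs, keeping one unit of credit on contracted nodes, and covering minimal leaf-closed subtrees. What we add is the table of covers, the resulting Lemma~\ref{lem:region}, and the charging argument of Section~\ref{sec:matching}. These replace the analysis of deficient subtrees in~\cite{KN16,CG18}, which draws on the structure of an integer or Lasserre solution.

Regarding integrality gaps, Cheriyan, Karloff, Khandekar and K\"onemann~\cite{CKKK08} showed that the cut \LP has gap at least $\frac32$ for \TAP. Nutov~\cite{Nut17} proved an upper bound of $\frac{28}{15}$ for \TAP, and Alimi, Byrka and M\"omke~\cite{ABM26} recently proved $1.86$ for \WTAP. The bound $\frac74$ was shown by Kortsarz and Nutov~\cite{KN15} and by Nutov~\cite{Nut17} for two strengthenings of the cut \LP for \TAP. The second of these uses only odd-cut constraints on three edges.

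\section{Preliminaries}\label{sec:prelim}

We work with the covering formulation of the problem.

\begin{center}
\fbox{\parbox{0.93\textwidth}{
\textsf{Tree Augmentation Problem} (\TAP)\\[1mm]
\begin{tabular}{@{}lp{0.78\textwidth}@{}}
\emph{Input}: & A tree $G=(V,E)$ and a set $L$ of links, each with a nonempty path $P_\ell\subseteq E$.\\
\emph{Output}: & A smallest set $S\subseteq L$ with $\bigcup_{\ell\in S}P_\ell=E$.
\end{tabular}}}
\end{center}

Parallel links are allowed. For $F\subseteq E$, let $\cov(F)$ be the set of links that cover some edge of $F$. For $L'\subseteq L$, let $x(L')=\sum_{\ell\in L'}x_\ell$. Throughout, $x$ is a feasible solution of the odd-cut \LP. In particular $x(\cov(e))\ge1$ for every edge $e$, so every edge is covered by some link.

\paragraph*{Subtrees.}
We root $G$ at a node of degree one. A \emph{leaf} is a node without children, and an \emph{inner node} is a node that is neither a leaf nor the root. We use the same symbol for a leaf and for the edge above it. For an edge $g$, let $E_g$ be the set of edges strictly below $g$, and put
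\[
 E_g^+:=E_g\cup\{g\},\qquad L_g:=\{\ell\in L \mid P_\ell\subseteq E_g\}.
\]
A link that covers both an edge in $E_g$ and an edge outside $E_g$ must cover $g$. Thus $\cov(E_g^+)$ is the disjoint union of $L_g$ and $\cov(g)$.

\paragraph*{Contractions.}
If we contract some edges of the tree, the remaining edges of each $P_\ell$ again form a path, possibly empty. The \emph{ends} of $\ell$ in the new tree are the ends of this path. Constraint~\eqref{eq:oddcut} is unchanged for a set $K$ of remaining edges. Hence $x$ stays feasible, even after we discard the links whose paths have become empty.

\paragraph*{Odd cuts.}
We need the constraints~\eqref{eq:oddcut} only in the following form.

\begin{observation}\label{obs:odd}
If $K$ consists of three edges at a common node, then $x(\cov(K))\ge2$. If $K$ is a set of leaf edges, then $x(\cov(K))\ge\lceil|K|/2\rceil$.
\end{observation}

\begin{proof}
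In both cases a path contains at most two edges of $K$. If $|K|$ is odd, the claim is~\eqref{eq:oddcut}. Otherwise, $2x(\cov(K))\ge\sum_{e\in K}x(\cov(e))\ge|K|$.
\end{proof}

\paragraph*{Matchings.}
Let $\Gamma$ be a graph with $n$ vertices whose maximum matchings have size $\nu$. The Tutte--Berge formula (see~\cite{LP86}) gives a vertex set $U$ with $\nu=|U|+\sum_C\lfloor|C|/2\rfloor$, where $C$ ranges over the vertex sets of the components of $\Gamma-U$. Equivalently,
\begin{equation}\label{eq:tb}
 n-\nu=\sum_C\left\lceil|C|/2\right\rceil .
\end{equation}

\section{Improving Partial Solutions}\label{sec:table}

In this section, we describe the partial solutions that the algorithm stores, and we give a sufficient condition for improving one of them.

\subsection{The Table of Covers}

For every edge $g$, the \emph{table} contains a link set $A_g$ that covers $E_g$ and a link set $A_g^+$ that covers $E_g^+$. Initially, we choose one link for each edge to be covered. So $A_g=\emptyset$ and $|A_g^+|=1$ for a leaf edge $g$. An \emph{improvement} replaces one entry of the table by a smaller link set with the required covering property. There is an immediate improvement unless
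\begin{equation}\label{eq:table}
 |A_g|\le|A_g^+|\le|A_g|+1\quad\text{and}\quad|A_e^+|\le|A_g|\qquad\text{for all } g\in E \text{ and } e\in E_g .
\end{equation}
We call the table \emph{stable} if it satisfies~\eqref{eq:table} and
\begin{equation}\label{eq:nobuy}
 |A_g|>\tfrac32x(L_g)\qquad\text{for all } g\in E \text{ with } E_g\neq\emptyset .
\end{equation}
When~\eqref{eq:nobuy} fails, the algorithm can afford to buy $A_g$ and contract $E_g$. Finally, an edge $g$ is \emph{good} if
\begin{equation}\label{eq:good}
 |A_g^+|\le\tfrac32x(\cov(E_g^+))-\tfrac12 ,
\end{equation}
and \emph{bad} otherwise. Leaf edges are always good. Our goal is to make the edge at the root good, and the main work lies in the following lemma.

\begin{restatable}{lemma}{Improve}\label{lem:improve}
If the table is stable and some edge is bad, then we can find an improvement in polynomial time.
\end{restatable}

Until the proof of this lemma is complete, we fix a stable table and a bad edge $f$ such that all edges of $E_f$ are good.

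\subsection{Shortcuts}

Call an edge $g$ \emph{critical} if $|A_g^+|=|A_g|+1$. Every other edge satisfies $|A_g^+|=|A_g|$. Let $H$ be the tree obtained from the subtree with edge set $E_f^+$ by contracting all non-critical edges of $E_f$. Its root is the upper end of $f$. Every edge of $H$ other than $f$ is both critical and good.

A \emph{shortcut} is a link set $S$ that, for some edge $g$ of $H$, covers all edges of $H$ in $E_g^+$ and satisfies $|S|<|A_g^+|$. It need not cover the contracted edges.

\begin{lemma}\label{lem:lift}
Given a shortcut, we can find an improvement in polynomial time.
\end{lemma}

\begin{proof}
Let $S$ be a shortcut for $g$. If $S$ covers $E_g^+$, it improves $A_g^+$. Otherwise, choose an uncovered edge $e\in E_g$ such that all of $E_e$ is covered. Then $e$ is not critical. Since no link of $S$ covers $e$, the set $S\cap L_e$ covers $E_e$. If $|S\cap L_e|<|A_e|$, this set improves $A_e$.

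If not, we replace $S\cap L_e$ by $A_e^+$. As $|A_e^+|=|A_e|$, this does not enlarge $S$. The new set covers $e$ and every edge that was covered before. We repeat this at most $|E|$ times.
\end{proof}

By Lemma~\ref{lem:lift}, we may stop as soon as we have a shortcut. The next lemma is our main source of shortcuts.

A \emph{region} is a connected set $B$ of nodes of $H$ that contains an inner node but not the root. Its \emph{boundary} consists of the edge $g$ above its highest node, and of the other edges $e_1,\dots,e_h$ of $H$ that have exactly one end in $B$. We call the latter its \emph{lower} boundary edges, and we allow $h=0$. The region is \emph{closed} if no link covers two boundary edges. A \emph{cover of $B$} is a link set that covers all edges of $H$ with at least one end in $B$. Let $L(B)$ be the set of links that cover an edge of $H$ inside $B$ but no boundary edge.

\begin{lemma}\label{lem:region}
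Let $B$ be a closed region with $h$ lower boundary edges. From a cover of $B$ with at most $h+1+j$ links, where
\[
 j\le\tfrac32x(L(B))+\tfrac h2 ,
\]
we obtain a shortcut.
\end{lemma}

\begin{proof}
Add $A_{e_1},\dots,A_{e_h}$ to the cover. The resulting set $S$ covers all edges of $H$ in $E_g^+$. The edges $e_i$ are critical and good, so
\[
 |S|\le1+j+\sum_{i=1}^h|A_{e_i}^+|
 \le1+j-\frac h2+\frac32\sum_{i=1}^hx(\cov(E_{e_i}^+))
 \le1+\frac32\Big(x(L(B))+\sum_{i=1}^hx(\cov(E_{e_i}^+))\Big).
\]
A link in $\cov(E_{e_i}^+)$ that covers an edge outside $E_{e_i}^+$ must cover $e_i$. Since $B$ is closed, it follows that $L(B),\cov(E_{e_1}^+),\dots,\cov(E_{e_h}^+)$ are disjoint subsets of $L_g$. Hence $|S|\le1+\frac32x(L_g)$.

It remains to see that $|A_g^+|>1+\frac32x(L_g)$. If $g\ne f$, then $g$ is critical and this is~\eqref{eq:nobuy}. If $g=f$, it holds because $f$ is bad and $x(\cov(E_f^+))\ge x(L_f)+1$.
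\end{proof}

\paragraph*{Convention.}
Lemmas~\ref{lem:branch} to~\ref{lem:greedy} are to be read as follows: \emph{either we find a shortcut in polynomial time, or the statement holds}. Their proofs construct polynomially many explicit candidates for a shortcut, and the algorithm tests them all. In these lemmas, nodes, children, leaves and ends of links always refer to $H$.

\begin{lemma}\label{lem:branch}
Every inner node of $H$ has at least two children.
\end{lemma}

\begin{proof}
Suppose that an inner node $v$ has only one edge $e$ below it, and let $g$ be the edge above it. If no link covers both $e$ and $g$, then $\{v\}$ is a closed region with a cover of two links. Lemma~\ref{lem:region} applies with $h=1$ and $j=0$.

Otherwise, add a link covering $e$ and $g$ to $A_e$. This covers all edges of $H$ in $E_g^+$ with at most $|A_e^+|$ links. If $g\neq f$, then $|A_e^+|\le|A_g|<|A_g^+|$. If $g=f$, then $|A_e^+|<|A_f^+|$ because $e$ is good and $f$ is bad. In both cases we have a shortcut.
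\end{proof}

\section{Matching the Leaves}\label{sec:matching}

In this section, we choose the links with which we start to cover $H$. Let $n$ be the number of leaves of $H$, and let $X:=x(\cov(E[H]))$. For an inner node $v$, let $d(v)$ be the total $x$-value of the links in $\cov(E[H])$ that have an end at $v$. Define the \emph{surplus} of $v$ as
\[
 t(v):=d(v)+\sum_{c\text{ leaf child of }v}\big(x(\cov(c))-1\big)\ \ge\ 0 .
\]
Each link in $\cov(E[H])$ has two ends, and the links that end at the root have total value $x(\cov(f))\ge1$. Therefore
\begin{equation}\label{eq:surplus}
 \sum_{v\text{ inner}}t(v)\le2X-n-1 .
\end{equation}

\subsection{Special Pairs}

Two leaves $c$ and $w$ are \emph{linked} if some link covers both. We write $x(cw)$ for the total value of these links. Let $c$ and $w$ be linked, let $v$ be their lowest common ancestor, and let $g$ be the edge above $v$. We call $cw$ a \emph{special pair at $v$} if, possibly after exchanging $c$ and $w$, it has one of the following types (see Figure~\ref{fig:special}).

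\begin{description}
\item[Type 1.] The only children of $v$ are $c$ and $w$.
\item[Type 2.] The edges directly below $v$ are $c$, $w$ and exactly one further edge $e$. No link covers both $e$ and $g$.
\item[Type 3.] The only children of $v$ are $w$ and an inner node $u$. The edges directly below $u$ are $c$ and exactly one further edge $e$. No link covers both $e$ and $g$.
\end{description}

In types 2 and 3, the edge $e$ may itself be a leaf edge. All special pairs at the same node have the same type. Let $\sigma(v)$ be the sum of $x(cw)$ over the special pairs at $v$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.9,
  nd/.style={draw,circle,fill=black,inner sep=1.3pt},
  lk/.style={dashed,thick,blue}]
 \begin{scope}
  \node[nd,label=right:$v$] (v) at (0,0) {};
  \node[nd,label=below:$c$] (c) at (-0.7,-1) {};
  \node[nd,label=below:$w$] (w) at (0.7,-1) {};
  \draw[thick] (v) -- node[left] {$g$} (0,1);
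  \draw[thick] (c) -- (v) -- (w);
  \draw[lk] (c) -- (w);
 \end{scope}
 \begin{scope}[xshift=4.2cm]
  \node[nd,label=right:$v$] (v) at (0,0) {};
  \node[nd,label=below:$c$] (c) at (-1,-1) {};
  \node[nd,label=below:$w$] (w) at (0,-1) {};
  \draw[thick] (v) -- node[left] {$g$} (0,1);
  \draw[thick] (c) -- (v) -- (w);
  \draw[thick] (v) -- node[right,pos=0.65] {$e$} (1,-1);
  \draw[lk] (c) -- (w);
 \end{scope}
 \begin{scope}[xshift=8.8cm]
  \node[nd,label=right:$v$] (v) at (0,0) {};
  \node[nd,label=left:$u$] (u) at (-0.7,-0.8) {};
  \node[nd,label=below:$c$] (c) at (0,-1.7) {};
  \node[nd,label=right:$w$] (w) at (0.8,-0.8) {};
  \draw[thick] (v) -- node[left] {$g$} (0,1);
  \draw[thick] (v) -- node[above left=-2pt] {$m$} (u);
  \draw[thick] (v) -- (w);
  \draw[thick] (u) -- (c);
  \draw[thick] (u) -- node[left,pos=0.65] {$e$} (-1.4,-1.7);
  \draw[lk] (c) -- (w);
 \end{scope}
\end{tikzpicture}
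\caption{Special pairs of types 1, 2 and 3. In each picture the black nodes form a closed region, which we call the region of the pair.}
\label{fig:special}
\end{figure}

\begin{lemma}\label{lem:special}
Suppose that there is a special pair at $v$.
\begin{enumerate}
\item If its type is 1, then $\sigma(v)<\frac23$ and $\sigma(v)\le t(v)$.
\item If its type is 2, then $\sigma(v)\le t(v)$.
\item If its type is 3, then $\sigma(v)<\frac13$ and $t(u)+t(v)\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $cw$ be a special pair at $v$, and let $B$ be its region. We have $h=0$ for type 1 and $h=1$ for the other types, and $x(L(B))\ge x(cw)$. A link between $c$ and $w$, together with one link for each boundary edge, is a cover of $B$ with at most $h+2$ links. By Lemma~\ref{lem:region} with $j=1$, we may assume that
\begin{equation}\label{eq:small}
 x(cw)<\tfrac23\ \text{ for type 1},\qquad x(cw)<\tfrac13\ \text{ for types 2 and 3}.
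\end{equation}
By the same lemma with $j=0$, we may also assume for types 2 and 3 that no two links form a cover of $B$.

\emph{Type 1.} Here $\sigma(v)=x(cw)$. A link that covers $g$ but neither $c$ nor $w$ ends at $v$. Observation~\ref{obs:odd} for $\{c,w,g\}$ gives
\[
 2\le x(\cov(c))+x(\cov(w))-x(cw)+d(v),
\]
which says that $x(cw)\le t(v)$.

\emph{Type 2.} There are at most three special pairs at $v$, so $\sigma(v)<1$ by~\eqref{eq:small}. We show that $t(v)\ge1$. Consider the bipartite graph between $\{e,g\}$ and $\{c,w\}$ in which two tree edges are adjacent if some link covers both. It has no perfect matching, because no two links cover $B$. Hence one of its four vertices is isolated.

If $e$ or $g$ is isolated, then all links covering this edge end at $v$, and $d(v)\ge1$. Otherwise, by symmetry, $c$ is isolated. Then every link in $\cov(\{c,w,e\})\setminus\cov(w)$ ends at $v$. Observation~\ref{obs:odd} gives $2\le x(\cov(w))+d(v)$, and again $t(v)\ge1$.

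\emph{Type 3.} Let $m$ be the edge between $u$ and $v$. A link covering $e$ and $w$ and a link covering $c$ and $g$ would together cover $B$. So one of the two does not exist.

Suppose first that no link covers both $e$ and $w$, and consider a link in $\cov(\{c,e,m\})\setminus\cov(c)$. If it covers only one of $e$ and $m$, it ends at $u$. If it covers both, it can continue along neither $w$ nor $g$, so it ends at $v$. Observation~\ref{obs:odd} gives
\[
 2\le x(\cov(c))+d(u)+d(v),
\]
and thus $t(u)+t(v)\ge1$. If no link covers both $c$ and $g$, the same argument applies with the roles of $(u,c,e)$ and $(v,w,g)$ exchanged.

By~\eqref{eq:small}, it remains to show that $cw$ is the only special pair at $v$. A second one would be $c'w$, where $c'=e$ is a leaf. In that case no link covering $c$ or $c'$ covers $g$. Consider the closed region $B'=\{c,c',u,v,w\}$, which has $h=0$. The leaves $c$ and $c'$ are either not linked or form a special pair of type 1, so
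\[
 x(L(B'))\ge x(\cov(\{c,c'\}))\ge2-x(cc')>\tfrac43 .
\]
Links for $cw$ and $c'w$ and a link covering $g$ form a cover of $B'$. Lemma~\ref{lem:region} with $j=2$ then gives a shortcut.
\end{proof}

\begin{lemma}\label{lem:charge}
We have $\sum_v\sigma(v)\le\sum_vt(v)$, where both sums range over the inner nodes of $H$.
\end{lemma}

\begin{proof}
Each node $v$ first pays $\min\{\sigma(v),t(v)\}$ towards $\sigma(v)$ from its own surplus. By Lemma~\ref{lem:special}, a part of $\sigma(v)$ remains unpaid only if $v$ has a special pair of type 3. We charge this part to the inner child $u$ of $v$.

The node $u$ has exactly two children, so it has no special pair of type 2. Hence $\sigma(u)<\frac23$, and
\[
 \sigma(v)-t(v)\ <\ \tfrac13-t(v)\ \le\ t(u)-\tfrac23\ <\ t(u)-\sigma(u).
\]
So $u$ has enough surplus left. It receives no other charge, because only its parent can charge it.
\end{proof}

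\subsection{The Size of the Matching}

Let $\Gamma$ be the graph on the leaves of $H$ whose edges are the pairs that are linked but not special. Compute a maximum matching of $\Gamma$, and let $\nu$ be its size. Let $M$ contain one link for each matched pair.

\begin{lemma}\label{lem:matching}
We have $n-\frac\nu2\le\frac32X-\frac12$.
\end{lemma}

\begin{proof}
Apply~\eqref{eq:tb} to $\Gamma$, and Observation~\ref{obs:odd} to each component $C$. A link belongs to $\cov(C)$ for at most two components. If it does so for two, then it joins two leaves that are not adjacent in $\Gamma$, and these form a special pair. With Lemma~\ref{lem:charge} and~\eqref{eq:surplus}, we get
\[
 n-\nu\ \le\ \sum_Cx(\cov(C))\ \le\ X+\sum_v\sigma(v)\ \le\ 3X-n-1 .
\]
Adding $n$ and dividing by two proves the claim.
\end{proof}

\section{Rounding the Solution}\label{sec:rounding}

We now extend $M$ to a cover of $H$. The budget is $\frac32$ for each link of $M$ and $1$ for each unmatched leaf, which adds up to $n-\frac\nu2$. The two operations below are those of~\cite{Nag03,EFKN09}. Lemma~\ref{lem:region} shows that this budget pays for them.

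\begin{lemma}\label{lem:greedy}
We can compute in polynomial time a set of at most $n-\frac\nu2$ links that covers $E[H]$.
\end{lemma}

\begin{proof}
We start by selecting $M$. At any time, let $H'$ be the tree obtained from $H$ by contracting all edges covered by selected links. We regard the nodes of $H'$ as connected node sets of $H$. The path of each selected link then lies in a single node of $H'$.

Give one unit of credit to the root and to each unmatched leaf, and $\frac32$ units to each link of $M$. The \emph{credit} of a node of $H'$ is the total credit that it contains, minus the number of selected links that it contains. A node is \emph{rich} if its credit is at least $1$. We maintain the following invariant.
\begin{quote}
Every node of $H'$ that is not rich is either a single inner node of $H$, with credit $0$, or the node set of the path of one link of $M$, with credit $\frac12$.
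\end{quote}
This holds after $M$ has been selected, since a node containing two links of $M$ is rich. Each later step will merge several nodes into one rich node and leave the others unchanged, which preserves the invariant.

The invariant implies that the root of $H'$ is rich. So is every leaf of $H'$. Indeed, a single inner node of $H$ is not a leaf of $H'$. If the path of a link of $M$ were a leaf of $H'$, then this path would contain all children of its inner nodes. By Lemma~\ref{lem:branch}, its ends would form a special pair of type 1, which is not an edge of $\Gamma$.

As long as $H'$ has an edge, we perform one of two steps.

\medskip\noindent
\textbf{Step A.} If the path of some link in $H'$ contains two rich nodes, select this link. The merged node has credit at least $2-1=1$.

\medskip\noindent
\textbf{Step B.} Suppose that Step A is not possible. For a non-root node $v$ of $H'$, let $T_v$ be the subtree of $H'$ rooted at $v$. Call $v$ \emph{leaf-closed} if no link that ends at a leaf of $T_v$ covers the edge above $v$. A leaf is never leaf-closed. The children of the root are leaf-closed, because the root and all leaves are rich. So we can choose a leaf-closed node $v$ none of whose proper descendants is leaf-closed.

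Let $h\ge1$ be the number of leaves of $T_v$. For each of them, take a link that ends there and whose path comes closest to the root. These $h$ links lie inside $T_v$. They also cover $T_v$. To see this, let $u\ne v$ be a node of $T_v$. Since $u$ is not leaf-closed, the edge above $u$ is covered by a link from some leaf of $T_u$, and hence by the link that we took for this leaf.

Let $B$ be the union of the non-leaf nodes of $T_v$. We claim that these nodes have total credit at least $1$. Given the claim, we select the $h$ links. This merges $T_v$ into one node of credit at least $h+1-h=1$.

To prove the claim, note that $B$ is a region of $H$. Its boundary consists of the edge $g$ above $v$ and the $h$ edges above the leaves of $T_v$. No link covers two of these $h$ edges, because Step A is not possible. No link covers one of them and $g$, because $v$ is leaf-closed. Thus $B$ is closed.

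Suppose that the credit in $B$ is less than $1$. By the invariant, $B$ contains $j\in\{0,1\}$ links of $M$, and these cover all edges inside $B$ that have been contracted. Together with the $h$ links above and one link for $g$, they form a cover of $B$ with at most $h+1+j$ links. If $j\le h/2$, Lemma~\ref{lem:region} gives a shortcut.

The only other case is $j=h=1$. Then $B$ contains exactly two leaves $c$ and $w$ of $H$, which are matched to each other, and it has a single lower boundary edge $e$. Inner nodes have at least two children, and every maximal downward path from the highest node of $B$ passes through one of $c$, $w$ and $e$. This leaves three shapes for $B$.
\begin{itemize}
\item There is one inner node, with $c$, $w$ and $e$ directly below it. Then $cw$ is special of type 2.
\item There are two inner nodes, and $c$ and $w$ are the children of the lower one. Then $cw$ is special of type 1.
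\item There are two inner nodes, and $e$ and one of $c,w$ lie directly below the lower one. Then $cw$ is special of type 3.
\end{itemize}
Each shape contradicts the fact that $cw$ is an edge of $\Gamma$. This proves the claim.

\medskip
Every step contracts an edge. In the end $H'$ is a single rich node, so the number of selected links is at most
\[
 \Big(1+(n-2\nu)+\tfrac32\nu\Big)-1=n-\tfrac\nu2 . \qedhere
\]
\end{proof}

We can now prove the main lemma and the theorem.

\Improve*

\begin{proof}
Construct $H$ as in Section~\ref{sec:table}. If one of Lemmas~\ref{lem:branch} to~\ref{lem:greedy} produces a shortcut, we apply Lemma~\ref{lem:lift}. Otherwise, Lemmas~\ref{lem:matching} and~\ref{lem:greedy} give a set $S$ that covers $E[H]$ and satisfies
\[
 |S|\ \le\ \tfrac32X-\tfrac12\ \le\ \tfrac32x(\cov(E_f^+))-\tfrac12\ <\ |A_f^+| ,
\]
where the last inequality holds because $f$ is bad. So $S$ is a shortcut, and Lemma~\ref{lem:lift} applies again.
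\end{proof}

\Main*

\begin{proof}
The algorithm initializes the table and then repeatedly applies the first applicable rule from the following list.
\begin{enumerate}
\item If~\eqref{eq:table} fails, make the corresponding improvement.
\item If~\eqref{eq:nobuy} fails for an edge $g$, contract $E_g$ and discard $L_g$. Solve the resulting instance recursively, and return its solution together with $A_g$.
\item If some edge is bad, make the improvement given by Lemma~\ref{lem:improve}.
\item Return $A_g^+$, where $g$ is the edge at the root.
\end{enumerate}

We prove the guarantee by induction on $|E|$. In rule 4, we have $E_g^+=E$ and $g$ is good, so the guarantee is~\eqref{eq:good}. In rule 2, the new instance has fewer edges but still contains $g$, and the restriction of $x$ to $L\setminus L_g$ is feasible for its odd-cut \LP. The returned set covers $E$, and its size is at most
\[
 \tfrac32x(L_g)+\tfrac32x(L\setminus L_g)-\tfrac12=\tfrac32x(L)-\tfrac12 .
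\]

The entries of the initial table have total size at most $2|E|^2$, and each improvement lowers this total. There are at most $|E|$ recursive calls. Hence the running time is polynomial.
\end{proof}

\section{A Lower Bound}\label{sec:lower}

The instances below are, up to changes at the two ends, the caterpillars that Cheriyan et al.~\cite{CKKK08} used for the cut \LP. We show that raising the value of each link from $\frac13$ to $\frac25$ satisfies all odd-cut constraints.

\Lower*

\begin{proof}
Take a path with nodes $v_0,\dots,v_k$ and edges $e_i=\{v_{i-1},v_i\}$, and attach a leaf edge $f_i$ to $v_i$ for $i=1,\dots,k$. For $i=1,\dots,k+1$, there are two links $p_i$ and $q_i$ with
\[
 P_{p_i}=\{f_{i-1},e_i,f_i\},\qquad P_{q_i}=\{e_{i-1},e_i,f_i\},
\]
where edges with index $0$ or $k+1$ are omitted. Then
\[
 \cov(e_i)=\{p_i,q_i,q_{i+1}\},\qquad\cov(f_i)=\{p_i,q_i,p_{i+1}\}.
\]
If a solution contains neither $p_i$ nor $q_i$ for some $i\le k$, it must contain both $p_{i+1}$ and $q_{i+1}$. Pairing each such index $i$ with $i+1$ shows that every solution has at least $k$ links.

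Now set $x_\ell=\frac25$ for all links. Let $K\subseteq E$ have odd size, and let $s$ be the number of links $\ell$ for which $|P_\ell\cap K|$ is odd. Since $\sum_\ell|P_\ell\cap K|=3|K|$, the number $s$ is odd, and the left-hand side of~\eqref{eq:oddcut} equals $(3|K|+s)/5$. So~\eqref{eq:oddcut} is equivalent to $|K|+2s\ge5$. If $|K|=1$, then $s=3$. Otherwise $|K|\ge3$ and $s\ge1$. Thus $x$ is feasible.

Its value is $\frac45(k+1)$, so the gap is at least $\frac{5k}{4(k+1)}$ for every $k$.
\end{proof}

\end{document}
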